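\documentclass[12pt,leqno]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\bd}{\partial\lozenge}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\bf #1:} }{\hfill$\square$\par\medskip}

\begin{document}

\title{{\Large\bf Ky Fan's theorem\\ characterizes oriented matroids}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
R.~\v Zivaljevi\'c proved in \cite{Ziv} that the alternating
simplices in Ky Fan's theorem can be replaced by the circuits of any
{\em uniform} oriented matroid. We give a parity formula for
{\em arbitrary} oriented matroids (Theorem~\ref{thm:formula}) and
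prove the converse: a signing of the circuits of a matroid satisfies
Ky Fan's theorem if and only if it is an oriented matroid
(Theorem~\ref{thm:converse}). This determines all versions of Ky Fan's
theorem with the least number of patterns, and it leads to a
homological representation theorem for oriented matroids. The formula
also has an integer version for finite groups of symmetries.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $K$ be a finite simplicial complex with a simplicial involution
$\nu$, and let $\pm[m]=\{\pm1,\ldots,\pm m\}$. A {\em Fan labelling}
of $K$ is a map $\lambda:{\rm vert}(K)\to\pm[m]$ such that
$\lambda(\nu v)=-\lambda(v)$ and no edge receives two opposite
labels. Write $\alpha(X)$ for the number of $n$-simplices whose set of
labels is $X$. The classical result about such labellings is due to
Ky Fan.

\begin{theo}{\rm (\cite{Fan})}\label{thm:fan}
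For each Fan labelling of an antipodal triangulation of $S^n$,
$$\sum_{1\le k_0<\cdots<k_n\le m}
\alpha(\{k_0,-k_1,\ldots,(-1)^nk_n\})\equiv 1 \pmod 2 .$$
\end{theo}

\noindent Guided by the matroid versions of Sperner's lemma found by
Lov\'asz \cite{Lov} and Lindstr\"om \cite{Lin}, \v Zivaljevi\'c showed
that the alternating patterns are one choice among many. We state his
theorem for circuits, whereas \cite{Ziv} uses the cocircuits of the
dual oriented matroid.

\begin{theo}{\rm (\cite{Ziv})}\label{thm:ziv}
Let $\C$ be the set of signed circuits of a uniform oriented matroid
of rank $n$ on $[m]$. For each Fan labelling of a closed connected
triangulated $n$-manifold $M$ with a free involution,
$$\sum_{\{X,-X\}\subset\C}\alpha(X)\equiv
\langle w_1^n,[M/\Z_2]\rangle \pmod 2,$$
where $w_1$ is the Stiefel-Whitney class of the double cover.
\end{theo}

\noindent Frick and Wellner \cite{FW} later showed that the Radon
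pairs of any $m$ points in $\mathbb{R}^{n-1}$ can serve as patterns.
They obtained a parity statement under a genericity assumption, as well
as continuous and colorful existence theorems. Sober\'on \cite{Sob}
extended the existence theorems to selection structures and to Tverberg
partitions. For general oriented matroids, existence alone follows
quickly from the Topological Representation Theorem; compare the index
bound of Zhang \cite[Theorem~20.2]{Zha}.

All these results give sufficient conditions on a family of patterns.
Say that a family $\mathcal{F}=-\mathcal{F}$ of subsets of $\pm[m]$ has
the {\em Ky Fan property in dimension $n$} if each Fan labelling of each
antipodal triangulation of $S^n$ has a simplex whose set of labels
belongs to $\mathcal{F}$. We prove that the oriented matroid axioms are
also necessary for it.

\begin{theo}\label{thm:main}
Choose a pair $\pm X$ of opposite signings for each circuit of a
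matroid of rank $n\ge1$. The resulting family has the Ky Fan property
in dimension $n$ if and only if it is the set of signed circuits of an
oriented matroid.
\end{theo}

\noindent In particular, at least $\binom{m}{n+1}$ pairs of patterns of
size $n+1$ are needed in any version of Theorem~\ref{thm:fan}, and the
families attaining this bound are exactly those of
Theorem~\ref{thm:ziv} (Corollary~\ref{cor:optimal}). We also address
three problems raised in the arXiv version of \cite{Ziv}. They ask for
a formula without uniformity (Theorem~\ref{thm:formula}), for a
homological representation theorem (Theorem~\ref{thm:rep}), and for
a $\Z_q$-analogue (Theorem~\ref{thm:thom} and
Corollary~\ref{cor:zq}).

\section{Oriented matroids in brief}\label{sec:om}

We use the standard theory as presented in \cite{B+}. Homology and
cohomology have coefficients in $\Z_2$ unless others are indicated.

\subsection{Signed circuits as faces of $\lozenge^m$}

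A {\em signed set} is a subset $X\subset\pm[m]$ with
$X\cap-X=\emptyset$. Its {\em support} is
$\underline X=\{|x|:x\in X\}$. The signed sets are the faces of the
boundary $\bd^m$ of the crosspolytope, and those supported in
$A\subset[m]$ form a sphere $\bd^A\cong S^{|A|-1}$. A Fan labelling is
the same thing as a simplicial $\Z_2$-map to $\bd^m$.

A {\em signature} $\C$ of a matroid on $[m]$ consists of one pair
$\pm X$ of signed sets for each circuit, supported on that circuit.
It is the set of signed circuits of an {\em oriented matroid} $\M$ if it
satisfies {\em elimination}: whenever $X,Y\in\C$, $Y\ne-X$, $x\in X$ and
$-x\in Y$, the set $(X\cup Y)\setminus\{x,-x\}$ contains a member of
$\C$. We need the following facts, in which $n$ is the rank.

\begin{itemize}
\item[(F1)] It suffices to check elimination for {\em modular} pairs,
those for which $U=\underline X\cup\underline Y$ has rank $|U|-2$
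\cite[Theorem~3.6.1]{B+}.

\item[(F2)] $\M$ has a chirotope $\chi:(\pm[m])^n\to\{0,\pm1\}$, unique
up to sign. It is alternating, odd in each argument, and nonzero
exactly on bases. If $\{a_0,\ldots,a_n\}$ is a circuit, it is signed by
giving $a_k$ the sign
$(-1)^k\chi(a_0,\ldots,\widehat{a_k},\ldots,a_n)$
\cite[Section~3.5]{B+}. An oriented matroid of rank $n$ on $n+2$
elements is realizable by vectors \cite[Section~8.2]{B+}.

\item[(F3)] A signed set contains no signed circuit if and only if it is
contained in a covector \cite[Section~3.4]{B+}.

\item[(F4)] For $y_1,\ldots,y_s\in\pm[m]$ there is a {\em lexicographic
extension} of $\M$ by an element $p$, in which
$\chi(p,x_2,\ldots,x_n)$ is the first nonzero value among the
$\chi(y_j,x_2,\ldots,x_n)$, or zero if there is none. Each cocircuit
extends to a cocircuit, which contains $p$ if the original one contains
$y_1$ \cite[Sections~7.1, 7.2]{B+}.
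\end{itemize}

\noindent It follows from (F4) that every covector extends, and that a
covector containing $y_1$ has an extension containing $p$. To see this,
write it as a union of cocircuits and compose their extensions,
beginning with one that contains $y_1$.

\subsection{The complex of acyclic sets}

For a signature $\C$, let $\Delta(\C)\subset\bd^m$ be the complex of
signed sets which contain no member of $\C$. For an oriented matroid we
write $\Delta(\M)$. Its homotopy type is well known, see \cite{Ede,ERW}.

\begin{prop}\label{prop:sphere}
If $B$ is a basis of an oriented matroid $\M$ of rank $n\ge1$, then the
inclusion $\bd^B\subset\Delta(\M)$ is a homotopy equivalence.
\end{prop}

\begin{pf}
Delete the loops and represent $\M$ by a pseudosphere arrangement in
$S^{n-1}$. By (F3), $\Delta(\M)$ is the nerve of the cover by the open
sides of the pseudospheres. A nonempty intersection of open sides is
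the interior of the corresponding intersection of closed sides, which
is a ball \cite[Section~5.1]{B+}. The sides indexed by $\pm B$ already
cover the sphere, and their nerve is $\bd^B$. By the nerve theorem, a
partition of unity subordinate to this subcover gives a homotopy
equivalence from $S^{n-1}$ to each of the two nerves.
\end{pf}

\subsection{A greedy perturbation}

Perturbation is the approach to the non-uniform case suggested in
\cite{Ziv}, and uniform perturbations are known to exist
\cite[Corollary~7.7.9]{B+}. We need an explicit one which respects
symmetries. It is a form of symbolic perturbation in the sense of
\cite{EM}.

Fix $\M$ of rank $n\ge1$. A {\em list} is a finite sequence in $\pm[m]$
which spans $\M$, and its first entry is its {\em head}. Given lists
$L_1,\ldots,L_n$, let $x_k$ be the first entry of $L_k$ outside the span
of $x_1,\ldots,x_{k-1}$, and put
$$\chi(L_1,\ldots,L_n):=\chi(x_1,\ldots,x_n)\in\{\pm1\}.$$
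For $n+1$ lists, consider the signs
\begin{equation}\label{eqn:signs}
s_k=(-1)^k\chi(L_0,\ldots,\widehat{L_k},\ldots,L_n),\qquad 0\le k\le n.
\end{equation}
Let $\theta(L_0,\ldots,L_n)$ be their common value if they all agree,
and $0$ otherwise.

\begin{lem}\label{lem:theta}
The function $\theta$ has the following properties.
\begin{enumerate}
\item[{\rm (i)}] $\sum_{j=0}^{n+1}(-1)^j
\theta(L_0,\ldots,\widehat{L_j},\ldots,L_{n+1})=0$.
\item[{\rm (ii)}] If $\theta(L_0,\ldots,L_n)\neq0$, the heads of these
lists do not form a face of $\Delta(\M)$.
\item[{\rm (iii)}] For signs $t_k$, we have
$\theta(t_0L_0,\ldots,t_nL_n)\ne0$ if and only if
$(t_0,\ldots,t_n)=\pm(s_0,\ldots,s_n)$.
\end{enumerate}
\end{lem}

\begin{pf}
Given $L_0,\ldots,L_r$, extend $\M$ successively by elements
$p_r,\ldots,p_0$, where $p_i$ is the lexicographic extension defined by
$L_i$. Let $i_{k+1}<\cdots<i_n$ and $x_1,\ldots,x_k\in\pm[m]$. We claim
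that
$$\chi(x_1,\ldots,x_k,p_{i_{k+1}},\ldots,p_{i_n})\ne0$$
if and only if $x_1,\ldots,x_k$ are independent. This is clear for
$k=n$. For $k<n$, the element $p_{i_{k+1}}$ was added after the other
arguments. By (F4) and downward induction, it may be replaced by the
first entry $y$ of its list for which $x_1,\ldots,x_k,y$ are
independent, and the value is zero if there is no such entry. Since
the list spans, the claim follows. Making these replacements in turn
gives
$$\chi(p_{i_1},\ldots,p_{i_n})=\chi(L_{i_1},\ldots,L_{i_n})
\qquad (i_1<\cdots<i_n).$$
Thus the elements $p_i$ form a uniform oriented matroid of rank $n$.

For (i), realize $p_0,\ldots,p_{n+1}$ by vectors in general position in
$\mathbb{R}^n$, with $\chi$ the sign of the determinant. The value of
$\theta$ on $n+1$ of the lists is nonzero exactly when the corresponding
simplex contains the origin, and it is then the orientation of that
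simplex. So the sum in (i) is the degree over the origin of a map from
the boundary of an $(n+1)$-simplex to $\mathbb{R}^n$, which is zero.

For (ii), the hypothesis says that $\{p_0,\ldots,p_n\}$ is a signed
circuit. If the heads formed a face of $\Delta(\M)$, they would lie in a
covector. This covector extends, one element at a time, to a covector
containing all the $p_i$, contrary to (F3).

For (iii), replacing each $L_j$ by $t_jL_j$ multiplies $s_k$ by
$t_k\prod_j t_j$.
\end{pf}

\section{Ky Fan's theorem without uniformity}\label{sec:formula}

Let $\M$ be any oriented matroid of rank $n\ge1$ on $[m]$, and put
$L_i=(i,1,2,\ldots,m)$. For $A=\{a_0<\cdots<a_n\}\subset[m]$ define
$$X_A=\{s_0a_0,\ldots,s_na_n\},$$
where the $s_k$ are the signs (\ref{eqn:signs}) of the lists
$L_{a_0},\ldots,L_{a_n}$. In words, we use the rule in (F2), except that
an argument of $\chi$ which depends on the preceding ones is replaced by
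the least element which does not. If $A$ is a circuit, no replacement
occurs and $X_A$ is a signed circuit.

\begin{theo}\label{thm:formula}
Let $\lambda$ be a Fan labelling of a complex $K$, and let $z$ be an
$n$-cycle of $K/\Z_2$. Let $\alpha_z(X)$ be the number of $n$-simplices
of $K$ which are labelled by $X$ and whose orbit occurs in $z$.
\begin{enumerate}
\item[{\rm (1)}] Each $X_A$ contains a signed circuit of $\M$, and
\begin{equation}\label{eqn:formula}
\langle w_1^n,z\rangle\equiv\sum_{A\subset[m],\ |A|=n+1}\alpha_z(X_A)
\pmod 2 .
\end{equation}
\item[{\rm (2)}] Let $K_0$ be the subcomplex of simplices whose labels
contain no signed circuit, and let $Z$ be a connected component of
$(K\setminus K_0)/\Z_2$. The contribution ${\rm ind}(Z)\in\Z_2$ of the
simplices in $Z$ to {\rm (\ref{eqn:formula})} does not depend on the
perturbation. Every cocycle which represents $w_1^n$ on $\bd^m/\Z_2$
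and vanishes on $\Delta(\M)/\Z_2$ gives the same value.
\end{enumerate}
\end{theo}

\begin{pf}
Write $\Delta=\Delta(\M)$ and $P=\bd^m/\Z_2\cong RP^{m-1}$. Define a
cochain on $\bd^m$ by
$$c(\{t_0a_0,\ldots,t_na_n\})=
\theta(t_0L_{a_0},\ldots,t_nL_{a_n})\bmod 2\qquad(a_0<\cdots<a_n).$$
By Lemma~\ref{lem:theta}, $c$ is a cocycle, it vanishes on $\Delta$, and
its support consists of the faces $\pm X_A$. So each $X_A$ contains a
signed circuit, and $c$ descends to $P$. If $m=n$, then $c$ and $w_1^n$
are both zero. Otherwise $c$ takes the value $1$ on the fundamental
cycle of $\bd^A/\Z_2\cong RP^n$ for any $(n+1)$-set $A$. Hence it
represents the nonzero element $w_1^n$ of $H^n(P)$. Pulling $c$ back by
$\lambda$ and evaluating on $z$ gives (\ref{eqn:formula}).

For (2), choose a basis $B$. By Proposition~\ref{prop:sphere} and the
freeness of the action, the inclusion of $\bd^B/\Z_2\cong RP^{n-1}$ in
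$\Delta/\Z_2$ is a homotopy equivalence. Therefore
$H^{n-1}(P)\to H^{n-1}(\Delta/\Z_2)$ is onto, and
$$H^n(P,\Delta/\Z_2)\longrightarrow H^n(P)$$
is injective. All the cocycles in question thus represent the same
relative class $u$. Let $z_Z$ be the part of $z$ lying in $Z$. If an
open $(n-1)$-cell lies outside $K_0/\Z_2$, it lies in the same component
as all the cells containing it. So $z_Z$ is a cycle modulo $K_0/\Z_2$,
and ${\rm ind}(Z)=\langle\lambda^*u,z_Z\rangle$.
\end{pf}

\begin{cor}\label{cor:exist}
If $w_1^n\ne0$ on $K/\Z_2$, for instance if $K=S^n$, then some simplex
is labelled by a signed circuit of $\M$. If no simplex is labelled by a
signed circuit with at most $n$ elements, then for every $n$-cycle $z$,
$$\langle w_1^n,z\rangle\equiv
\sum_{\{X,-X\}\subset\C,\ |X|=n+1}\alpha_z(X)\pmod 2 .$$
\end{cor}

\begin{pf}
For the first assertion choose $z$ with $\langle w_1^n,z\rangle=1$ and
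pass to a face of a simplex labelled by some $X_A$. Under the second
hypothesis, each $X_A$ which occurs as a set of labels is itself a
signed circuit.
\end{pf}

\noindent The second hypothesis is automatic for uniform $\M$, which
gives Theorem~\ref{thm:ziv}.

\medskip\noindent
{\bf Example:} Take the vectors $v_1=v_2=(1,0)$, $v_3=(0,1)$, and label
the octahedron $\bd^3$ by the identity. The circuits $\pm\{1,-2\}$ lie in
two antipodal pairs of triangles, so counting all triangles which
contain a circuit gives the wrong parity. The greedy rule selects
$X_{[3]}=\{1,-2,3\}$.

\section{The converse and homological representation}\label{sec:converse}

The next result contains Theorem~\ref{thm:main}.

\begin{theo}\label{thm:converse}
For a signature $\C$ of a matroid of rank $n\ge1$ on $[m]$, the
following are equivalent.
\begin{enumerate}
\item[{\rm (a)}] $\C$ is the set of signed circuits of an oriented matroid.
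\item[{\rm (b)}] $\Delta(\C)$ is homotopy equivalent to $S^{n-1}$.
\item[{\rm (c)}] $H^k(\Delta(\C))=0$ for all $k\ge n$.
\item[{\rm (d)}] $w_1^n$ vanishes on $\Delta(\C)/\Z_2$.
\item[{\rm (e)}] $\C$ has the Ky Fan property in dimension $n$.
\end{enumerate}
If these conditions fail, then every finite free $\Z_2$-complex of
dimension at most $n$ has a subdivision with a Fan labelling in which no
simplex is labelled by a member of $\C$. At most $n+2$ pairs of labels
are needed.
\end{theo}

\noindent The main point is (e)$\Rightarrow$(a). A cohomological
obstruction would not be enough here, since we have to produce an actual
labelled sphere. It comes from the following dichotomy in corank two.

\begin{lem}\label{lem:dichotomy}
Let $U=P_1\sqcup\cdots\sqcup P_k$ be a partition into $k\ge3$ nonempty
blocks. Let $\mathcal{D}$ consist of one pair of opposite signed sets
with support $U\setminus P_i$ for each $i$, and let
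$\Gamma\subset\bd^U$ be the complex of signed sets containing no member
of $\mathcal{D}$. Then $\mathcal{D}$ satisfies elimination, or $\Gamma$
is $(|U|-3)$-connected.
\end{lem}

\begin{pf}
Form a bipartite graph $H$ by joining each member of $\mathcal{D}$ to the
facets of $\bd^U$ which contain it. Opposite members lie in no common
face, and the supports of any two other members cover $U$. So a face
containing two members is a facet. The {\em block of} a member is the
block missing from its support.

\smallskip
{\em Case 1: $H$ contains a cycle.} As we go around the cycle, passing
through a member $Y$ changes the current facet, and changes it only on
the block of $Y$. This change has to be undone, so $-Y$ also lies on the
cycle. Each of the two arcs between $Y$ and $-Y$ leads from a facet
containing one of them to a facet containing the other, so it changes
the signs on every other block. Each block belongs to only two members.
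Hence the cycle contains all of $\mathcal{D}$, and each of the two arcs
contains exactly one member of every other opposite pair.

On the block of $Y$, the signs of the facets are constant along each of
these arcs. One arc contains some member $Y'$ and the other contains
$-Y'$, and the support of $Y'$ contains the block of $Y$. Therefore
passing through $Y$ reverses {\em all} signs on its block. This holds
for every member $Y$.

Let $Y_1,\ldots,Y_k$ be consecutive members along the cycle; they have
distinct blocks. Number the blocks accordingly, and reorient $U$ so that
the facet preceding $Y_1$ is positive. Then $Y_j$ is negative on
$P_1,\ldots,P_{j-1}$ and positive on $P_{j+1},\ldots,P_k$. Consider the
two-dimensional space of functions on $U$ which take the value $a+bi$ on
$P_i$, for real $a$ and $b$. Its minimal nonzero sign vectors are exactly
the $\pm Y_j$. So $\mathcal{D}$ is the set of signed circuits of a
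realizable oriented matroid, and it satisfies elimination.

\smallskip
{\em Case 2: $H$ is a forest.} Root each tree at a member of
$\mathcal{D}$, ignoring isolated facets, and order the members
$Y_1,\ldots,Y_{2k}$ by their distance from the root. At most one facet
containing $Y_j$ contains an earlier member, namely the parent of $Y_j$.
Let $\Gamma_j$ be the complex of signed sets which contain none of
$Y_1,\ldots,Y_j$. Thus $\Gamma_0=\bd^U$ and $\Gamma_{2k}=\Gamma$.

Let $P$ be the block of $Y_j$. The link $Q$ of $Y_j$ in $\Gamma_{j-1}$ is
either the sphere $\bd^P$, or this sphere with one open facet removed.
Regarding $Y_j$ as a closed simplex, we have
$$\Gamma_{j-1}=\Gamma_j\cup(Y_j*Q),\qquad
\Gamma_j\cap(Y_j*Q)=\partial Y_j*Q .$$
If a facet was removed, then $Q$ and both joins are contractible, so
$\Gamma_j\subset\Gamma_{j-1}$ is a homotopy equivalence. Otherwise
$\Gamma_{j-1}$ is obtained from $\Gamma_j$ by attaching a cell of
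dimension $|U|-1$. In both cases the inclusion preserves $\pi_i$ for
$i\le|U|-3$. Since $\Gamma_0\cong S^{|U|-1}$, the complex $\Gamma$ is
$(|U|-3)$-connected.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm:converse}]
Write $\Delta=\Delta(\C)$. Proposition~\ref{prop:sphere} gives
(a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is clear. Assume (c). The
exact sequence
$$H^k(\Delta)\longrightarrow H^k(\Delta/\Z_2)
\stackrel{\cup w_1}{\longrightarrow}H^{k+1}(\Delta/\Z_2)$$
shows that multiplication by $w_1$ is injective in all degrees $k\ge n$.
As $\Delta$ is finite, (d) follows. A labelling of $S^n$ which avoids
$\C$ is a $\Z_2$-map to $\Delta$, and $w_1^n\neq0$ on $RP^n$. So (d)
implies (e).

Now suppose that (a) fails. By (F1), elimination fails for a modular
pair $X,Y$. The restriction of the matroid to
$U=\underline X\cup\underline Y$ has no coloops and has corank two. Its
dual is a loopless matroid of rank two, whose parallel classes
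$P_1,\ldots,P_k$ partition $U$. The circuits contained in $U$ are the
sets $U\setminus P_i$, and $k\ge3$ because $\underline X$ and
$\underline Y$ intersect. By Lemma~\ref{lem:dichotomy}, the complex
$\Gamma=\Delta\cap\bd^U$ is $(|U|-3)$-connected.

Add to $U$ a set $D$ of $n-|U|+2$ elements so that $U\cup D$ spans. Every
circuit contained in $U\cup D$ lies in $U$. Hence
$$\Delta\cap\bd^{U\cup D}=\Gamma*\bd^D .$$
This is the $|D|$-fold suspension of $\Gamma$, so it is
$(n-1)$-connected. Every free $\Z_2$-complex of dimension at most $n$
therefore admits a $\Z_2$-map to it, constructed one orbit of cells at a
time. An equivariant simplicial approximation of this map is a Fan
labelling which avoids $\C$, with labels in $\pm(U\cup D)$. Since
$|U\cup D|=n+2$, this proves the last assertion. Applied to $S^n$, it
shows that (e) fails.
\end{pf}

\begin{cor}\label{cor:optimal}
Let $N$ be a matroid of rank $n\ge1$ on $[m]$. Let
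$\mathcal{F}=-\mathcal{F}$ be a family of signed sets, supported on
circuits of $N$, with the Ky Fan property in dimension $n$. Then the
number of opposite pairs in $\mathcal{F}$ is at least the number of
circuits of $N$. The families attaining this bound are exactly the
orientations of $N$.

In particular, a symmetric family of $n$-faces of $\bd^m$ with this
property has at least $\binom{m}{n+1}$ pairs, with equality exactly for
the uniform oriented matroids of rank $n$.
\end{cor}

\begin{pf}
Each circuit $C$ lies in a spanning set $A$ of size $n+1$, which contains
no other circuit. The identity labelling of $\bd^A\cong S^n$ shows that
some member of $\mathcal{F}$ has support $C$. In the case of equality,
$\mathcal{F}$ is a signature and Theorem~\ref{thm:converse} applies.
\end{pf}

\noindent Thus no formula for $w_1^n$ that is valid for all labellings
has fewer terms than (\ref{eqn:formula}). The cocycles of least support
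representing $w_1^n$ on $\bd^m/\Z_2$ are precisely the uniform oriented
matroids of rank $n$.

In the homological characterization, even the underlying matroid need
not be given. For a subcomplex $\Delta\subset\bd^m$ put
$\Delta|A=\Delta\cap\bd^A$, and call $I\subset[m]$ {\em free} if
$\bd^I\subset\Delta$. As usual, $S^{-1}=\{\emptyset\}$.

\begin{theo}\label{thm:rep}
A centrally symmetric subcomplex $\Delta\subset\bd^m$ is the complex
$\Delta(\M)$ of an oriented matroid if and only if, for each
$A\subset[m]$ and each maximal free subset $I$ of $A$, the complex
$\Delta|A$ has the reduced homology of $S^{|I|-1}$.
\end{theo}

\begin{pf}
In $\Delta(\M)$ the free sets are the independent sets. So necessity is
Proposition~\ref{prop:sphere} applied to the restrictions of $\M$, the
case of rank zero being trivial.

Conversely, the condition forces all maximal free subsets of any $A$ to
have the same size. Hence the free sets are the independent sets of a
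matroid $N$. Let $X$ be a minimal signed set outside $\Delta$, and let
$A=\underline X$. We claim that $X$ and $-X$ are the only faces of
$\bd^A$ outside $\Delta$. This is clear if $|A|=1$. Otherwise the open
facets $X$ and $-X$ are two components of $\bd^A\setminus\Delta$, because
their boundaries lie in $\Delta$. By Alexander duality the number of
components is $1+\dim\widetilde H^{|A|-2}(\Delta|A)\le2$, which proves
the claim.

It follows that $A$ is a circuit of $N$ and supports exactly one pair of
minimal signed sets outside $\Delta$. Every circuit of $N$, being a
minimal non-free set, supports such a pair. So these pairs form a
signature $\C$ of $N$ with $\Delta=\Delta(\C)$. If $N$ has rank zero, then
$\C$ is trivially an oriented matroid. Otherwise the hypothesis for
$A=[m]$ gives condition (c) of Theorem~\ref{thm:converse}.
\end{pf}

\noindent
{\bf Example:} Sign the circuits of three parallel elements as
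$\pm\{1,2\}$, $\pm\{2,3\}$, $\pm\{1,3\}$. Elimination fails, and
$\Delta(\C)$ is the hexagon with consecutive vertices $1,-2,3,-1,2,-3$.
This is a labelled circle which avoids $\C$. All the complexes $\Delta|A$
are homotopy spheres here, so the condition on dimensions in
Theorem~\ref{thm:rep} cannot be omitted. As another illustration, the
Fano matroid is not orientable, so each of its signatures is avoided by
some Fan labelling of $S^3$ with at most five pairs of labels.

\section{Other groups of symmetries}\label{sec:groups}

Let $\M$ have rank $n\ge1$, and let a finite group $G$ act on $\pm[m]$,
commuting with negation and permuting the signed circuits. Then
$\chi\circ g=\varepsilon(g)\chi$ for a character
$\varepsilon:G\to\{\pm1\}$. We write $\Z_\varepsilon$ for the
corresponding $G$-module. The group acts on lists, and
$\theta\circ g=\varepsilon(g)\theta$.

Let $K$ be a complex on whose vertices $G$ acts freely, with an invariant
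function $h:{\rm vert}(K)\to\mathbb{N}$ which separates adjacent
vertices. The barycentric subdivision of any free $G$-complex has such a
function. Let $\lambda:{\rm vert}(K)\to\pm[m]$ be equivariant; opposite
labels on an edge are now allowed. Choose lists $L_v$ with head
$\lambda(v)$ such that $L_{gv}=gL_v$, and define an integer cochain by
$$\theta_K[v_0,\ldots,v_n]=\theta(L_{v_0},\ldots,L_{v_n})
\qquad(h(v_0)<\cdots<h(v_n)).$$
Let $\Sigma$ be the full simplex on $\pm[m]$, let $\Delta=\Delta(\M)$,
and let $K_0=\lambda^{-1}(\Delta)$. By Proposition~\ref{prop:sphere}, the
pair $(\Sigma,\Delta)$ has the cohomology of $(D^n,S^{n-1})$. We write
$H^*_G$ for Borel cohomology.

\begin{theo}\label{thm:thom}
There is a Thom class $\tau\in H^n_G(\Sigma,\Delta;\Z_\varepsilon)$, that
is, a class restricting to a generator of $H^n(\Sigma,\Delta;\Z)$, with
the following property. For all $K$ and $\lambda$, and all choices of $h$
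and of the lists, $\theta_K$ is an equivariant cocycle which vanishes on
$K_0$ and represents
$$\lambda^*\tau\in H^n_G(K,K_0;\Z_\varepsilon).$$
\end{theo}

\noindent The image of $\tau$ in
$H^n_G(\Sigma;\Z_\varepsilon)=H^n(G;\Z_\varepsilon)$ is the Euler class
$e(\M)$ of the homotopy sphere $\Delta$. So $\theta_K$ computes the
pullback of $e(\M)$ by counting, with signs, simplices whose labels
contain a signed circuit or an opposite pair. For vector bundles, counts
of this kind go back to Sullivan \cite{Sul}. Characteristic classes of
matroid bundles were studied by Anderson and Davis \cite{AD}.

\begin{pf}
We use a universal example. Let $W$ have as vertices the triples
$(t,g,L)$, where $t\in\{0,1,2,\ldots\}$, $g\in G$ and $L$ is a list. Its
simplices are the finite sets of vertices with distinct first
coordinates. The group acts freely, on the last two coordinates. Let
$\pi:W\to\Sigma$ send a vertex to the head of its list, and put
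$W_0=\pi^{-1}(\Delta)$.

The preimage of a nonempty closed simplex is an infinite join of
nonempty sets, so it is contractible. By Quillen's fibre lemma
\cite[Theorem~10.5]{Bjo}, $\pi$ is a homotopy equivalence on $W$ and on
$W_0$. It therefore induces an isomorphism in the Borel cohomology of
the pairs. Define $\theta_W$ using the first coordinate as $h$. By
Lemma~\ref{lem:theta} it is an equivariant cocycle vanishing on $W_0$.
Let $\tau$ be the class with $\pi^*\tau=[\theta_W]$.

Choose a list $L_0$, and lists $L_1,\ldots,L_n$ whose heads form a
basis. The join of the $n$ pairs $\{(k,1,L_k),(k,1,-L_k)\}$ is a sphere
in $W_0$. The cone over it with apex $(0,1,L_0)$ is a relative
$n$-cycle. By Lemma~\ref{lem:theta}(iii), $\theta_W$ is nonzero on
exactly one of its facets. So $\theta_W$ takes the value $\pm1$ on this
cycle, and it generates $H^n(W,W_0;\Z)\cong\Z$.

Finally, choose a vertex $v$ in each orbit of $K$ and set
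$f(gv)=(h(v),g,gL_v)$. This is an equivariant simplicial map
$(K,K_0)\to(W,W_0)$ with $\pi f=\lambda$ and $f^*\theta_W=\theta_K$.
\end{pf}

\begin{cor}\label{cor:zq}
Suppose that $G$ acts freely on the space $\Delta(\M)$. Let $T$ be an
oriented triangulated $n$-ball whose boundary is an induced subcomplex
with a free simplicial $G$-action. Give the vertices of $T$ lists, and a
function $h$ separating adjacent vertices, such that on $\partial T$ the
lists are equivariant and $h$ is invariant. Then the sum of
$\theta_T(\sigma)$ over the coherently oriented $n$-simplices of $T$ is
relatively prime to $|G|$.
\end{cor}

\begin{pf}
Let $p$ be a prime dividing $|G|$. Passing to a subgroup, we may assume
that $G=\Z_p$, so that $\Z_\varepsilon\otimes\F_p$ is the trivial module.
The Thom class gives the Gysin sequence
$$H^{k-n}(G;\F_p)\stackrel{\cup e(\M)}{\longrightarrow}H^k(G;\F_p)
\longrightarrow H^k(\Delta/G;\F_p).$$
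For large $k$ the last group vanishes and the middle one does not. Hence
$e(\M)\ne0$ modulo $p$.

Form $K$ from $G\times T$ by identifying $(g,x)$ with $(1,gx)$ for
$x\in\partial T$, and extend the lists and $h$ using the action. The
complex $K$ consists of $p$ balls with a common boundary, so it is
$(n-1)$-connected. Thus $H^n(G;\F_p)\to H^n(K/G;\F_p)$ is injective, and
by Theorem~\ref{thm:thom} the cocycle $\theta_K$ is nonzero on some
$n$-cycle of $K/G$ modulo $p$. The $n$-cells of $K/G$ are the
$n$-simplices of $T$. Looking at the interior $(n-1)$-simplices, we see
that any such cycle is a multiple of their coherently oriented sum.
\end{pf}

\noindent The freeness assumption always holds for $\Z_2$ acting by
negation. It holds for $\Z_q$ rotating a direct sum of regular $q$-gons.
It also holds for $\Z_4$ acting on $\M\oplus\M$ by $(x,y)\mapsto(-y,x)$,
whether or not $\M$ is realizable.

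\section{Concluding remarks}

The proof of formula (\ref{eqn:formula}) uses only lexicographic
extensions and realizability in corank two. In particular,
Theorem~\ref{thm:ziv} does not need the Topological Representation
Theorem. That theorem enters our arguments only through
Proposition~\ref{prop:sphere}.

Some earlier results are close in spirit to Section~\ref{sec:converse}.
G\"artner and Welzl \cite{GW} characterize uniform oriented matroids by
an extremal property of their topes. Rau, Renaudineau and Shaw \cite{RRS}
identify the orientations of a matroid with real phase structures on its
fan. For classes of full sign vectors, Zhang \cite[Theorem~21.4]{Zha}
treats corank two by means of antipodal paths in the cube; the cycle in
Case~1 of Lemma~\ref{lem:dichotomy} plays a similar role.

For groups other than $\Z_2$ our results are less complete.
Theorem~\ref{thm:thom} requires the group to act on the oriented
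matroid, and we do not claim that it contains the $\Z_q$-Stokes formulas
of \cite{HSSZ}. We also have no analogue of Corollary~\ref{cor:optimal}
for $q\ge3$. It would be interesting to determine the smallest families
of patterns forced in $\Z_q$-labellings, since by that corollary they are
natural candidates for a notion of $\Z_q$-oriented matroid.

\end{document}
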